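\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcr}{lcr}
\DeclareMathOperator{\crs}{cr}

\title{Counting cliques in $k$-planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the maximum number of cliques in an $n$-vertex $k$-planar graph is $2^{(1+o(1))\omega_k}n$, where $\omega_k$ is the order of the largest $k$-planar complete graph, and we prove a corresponding result for cliques of each size. For graphs with simple drawings we determine all of these maxima up to a factor polynomial in~$k$. We also prove that $\omega_k/\sqrt{k}$ tends to a limit between $3.18$ and $3.68$, which improves both asymptotic bounds on the local crossing number of the complete graph.
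\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{$k$-planar} if it has a drawing with at most $k$ crossings on each edge (precise definitions are in Section~\ref{sec:prelims}). The least such $k$ is its \emph{local crossing number} $\lcr(G)$, a parameter which goes back to Ringel (see~\cite{AF}). Pach and T\'oth~\cite{PT} proved that an $n$-vertex $k$-planar graph has $O(\sqrt{k}\,n)$ edges, and used bounds of this kind to sharpen the Crossing Lemma. Their constant has since been lowered to $3.81$ by Ackerman~\cite{Ack} and to $3.71$ by B\"ungener and Kaufmann~\cite{BK}.

Once the edges of the graphs in a class have been counted, the next problem is to count their cliques. Let $f(n,k)$ be the maximum number of cliques in an $n$-vertex $k$-planar graph, and let $f_t(n,k)$ be the maximum number of cliques of size~$t$. For planar graphs, Wood~\cite{Wood} showed that $f(n,0)=8n-16$. Gollin, Hendrey, Methuku, Tompkins and Zhang~\cite{GHMTZ} determined $f(n,1)$ and $f_t(n,1)$, and found that when three divides $n$ the extremal graphs are glued together from copies of $K_6$, the largest $1$-planar complete graph. They raised the problem for larger $k$, expecting it to be very hard, and wondered whether the largest $k$-planar complete graph keeps its special role. Li and Lian~\cite{LL} have since disproved their conjectured bound on $f_3(n,2)$.

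Let $\omega_k$ be the largest $m$ such that $K_m$ is $k$-planar. For large $k$, disjoint copies of $K_{\omega_k}$ give $f(n,k)\geq 2^{(3-o(1))\sqrt{k}}n$, while the edge bound above and a degeneracy argument~\cite{Wood} give $f(n,k)\leq 2^{7.42\sqrt{k}}n$. Our first theorem shows that the complete graphs give the correct exponent, for all cliques together and for each large size separately.

\begin{theorem}\label{thm:general}
For every $\eps>0$ there is a constant $C$ such that for all integers $k\geq1$, $n\geq\omega_k$ and $t\in[\omega_k]$,
\[
\frac12\binom{\omega_k}{t}\frac{n}{\omega_k}\;\leq\; f_t(n,k)\;\leq\; C(1+\eps)^t\binom{\omega_k}{t}\frac{n}{\omega_k}.
\]
In particular, $f(n,k)=2^{(1+o(1))\omega_k}n$ as $k\to\infty$, uniformly in $n\geq\omega_k$.
\end{theorem}

Theorem~\ref{thm:general} allows two edges to cross many times. It is common to require instead that the drawing is \emph{simple}, meaning that any two edges have at most one point in common. This does not change the class of $k$-planar graphs for $k\leq3$, but it does for larger $k$ (see~\cite{HLRT}). For simple drawings we obtain a much smaller error term. Throughout, $\D$ is the class of simple drawings, of straight-line drawings or of convex drawings, and $\omega^\D_k$, $f^\D$ and $f_t^\D$ are defined as above using only drawings in~$\D$.

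\begin{theorem}\label{thm:simple}
There is an absolute constant $C$ such that for all integers $k\geq1$, $n\geq\omega^\D_k$ and $t\in[\omega^\D_k]$,
\[
\frac12\binom{\omega^\D_k}{t}\frac{n}{\omega^\D_k}\;\leq\; f^\D_t(n,k)\;\leq\; (2k)^C\binom{\omega^\D_k}{t}\,n.
\]
In particular, $\log_2\big(f^\D(n,k)/n\big)=\omega^\D_k+O(\log 2k)$.
\end{theorem}

\'Abrego and Fern\'andez-Merchant~\cite{AF} determined the local crossing number of $K_n$ for straight-line drawings, and it is $n^2/9+O(n)$. For convex drawings it is clearly $\lfloor (n-2)^2/4\rfloor$. In these two cases the answer is therefore explicit.

\begin{corollary}
For $n\geq\omega^\D_k$, we have $f^\D(n,k)=2^{3\sqrt{k}+O(\log 2k)}n$ for straight-line drawings, and $f^\D(n,k)=2^{2\sqrt{k}+O(\log 2k)}n$ for convex drawings.
\end{corollary}

For arbitrary drawings it remains to estimate $\omega_k$, or equivalently $\lcr(K_n)$. The best upper bound that we know of in the literature is the straight-line value $(1/9+o(1))n^2$. The lower bounds come from averaging the crossing number over the edges~\cite{AF}. With the recent proof of the Harary--Hill conjecture~\cite{OpenAI,Balko} this gives $(1/16+o(1))n^2$, which is the limit of that method. Neither constant is correct.

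\begin{theorem}\label{thm:lcr}
The limit $\lambda:=\lim_{n\to\infty}\lcr(K_n)/n^2$ exists, and $2/27\leq\lambda\leq0.09875$. The upper bound is witnessed by simple drawings. Consequently $\omega_k=(1+o(1))\sqrt{k/\lambda}$, where $3.18<\lambda^{-1/2}<3.68$.
\end{theorem}

We do not determine $\lambda$. Table~\ref{tab:results} collects the results.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l||c|c|}
\hline
drawings & order $\omega$ of the largest clique & $\log_2(f/n)$\\
\hline\hline
arbitrary & $(\lambda^{-1/2}+o(1))\sqrt{k}$ & $(1+o(1))\,\omega$\\ \hline
simple & between $3.18\sqrt{k}$ and $3.68\sqrt{k}$ & $\omega+O(\log k)$\\ \hline
straight-line & $3\sqrt{k}+O(1)$ & $3\sqrt{k}+O(\log k)$\\ \hline
convex & $2\sqrt{k}+O(1)$ & $2\sqrt{k}+O(\log k)$\\ \hline
\end{tabular}
\medskip
\caption{The maximum number $f$ of cliques in $n$-vertex graphs drawn with at most $k$ crossings per edge, for large~$k$.}
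\label{tab:results}
\end{table}

\subsection{Related extremal results}
Zykov~\cite{Zykov} determined the maximum number of cliques of each size in $K_r$-free graphs. Dujmovi\'c, Fijav\v{z}, Joret, Sulanke and Wood~\cite{DFJSW} proved that a graph embedded in a surface has at most $8n+(\frac52+o(1))2^\omega$ cliques, where $K_\omega$ is the largest complete graph which embeds in that surface. Our theorems are analogues of this result. It is not automatic that the largest complete graph determines the exponent: Fox and Wei~\cite{FW} showed that for $K_r$-minor free graphs and $n\geq 4r/3$ the answer is $3^{2r/3+o(r)}n$, which is exponentially larger than $2^rn$.

For $1$-planar graphs, cliques have also been counted in the optimal graphs~\cite{LL} and in the $7$-connected graphs~\cite{HZ}. Angelini, Bekos, Kaufmann and Schneck~\cite{ABKS} showed that $\omega_k=k+5$ for $k\in[4]$.

\subsection{Overview of the proofs}
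By degeneracy it suffices to count cliques in graphs with $O(\sqrt{k})$ vertices. The difficulty is that deleting a few edges costs few cliques but might make room for many more vertices.

For Theorem~\ref{thm:simple} we adapt Zykov's symmetrisation~\cite{Zykov} to drawings. We maximise the number of cliques divided by a penalty, which is a smooth version of the largest number of crossings on an edge. When a vertex is deleted or cloned, the first-order changes in the two quantities cancel, and the second-order gain in cliques exceeds the second-order cost in crossings unless the graph is complete. The maximiser is therefore a complete graph.

That argument needs a bound on how often two edges cross. For Theorem~\ref{thm:general} we show instead that the missing edges of an almost complete graph can be inserted at little cost, after discarding a few vertices. The new edges follow old edges, and change from one to another along a network of curves obtained from planar separators, much as paths pass through portals in Thorup's distance oracles~\cite{Thorup}. We then count cliques with the method of Kleitman and Winston~\cite{KW}, which was also used for cliques in~\cite{FW}.

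The upper bound in Theorem~\ref{thm:lcr} comes from an unbalanced relative of Hill's cylindrical drawing~\cite{HH}. The lower bound follows from a separator lemma of Lipton and Tarjan~\cite{LT}.

\subsection{Structure of the paper}
Section~\ref{sec:prelims} contains definitions and known results. In Section~\ref{sec:construct} we show that $\lambda$ exists and construct our drawings of complete graphs. In Section~\ref{sec:separate} we apply separators to drawings and finish the proof of Theorem~\ref{thm:lcr}. Missing edges are inserted in Section~\ref{sec:insert}, and Theorems~\ref{thm:general} and~\ref{thm:simple} are proved in Section~\ref{sec:main}. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelims}

\subsection{Basic notation}
Graphs are finite and have no loops or parallel edges, unless they are called multigraphs. We write $[m]:=\{1,\dots,m\}$, and $\log$ is the natural logarithm. A \emph{clique} is a possibly empty set of pairwise adjacent vertices, and a \emph{non-edge} is a pair of distinct non-adjacent vertices. The vertices of auxiliary plane graphs are called \emph{nodes}.

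\subsection{Drawings}
In a \emph{drawing} $\phi$ of a multigraph in the sphere, vertices are distinct points and edges are simple arcs which avoid all vertices other than their ends. Interiors of edges meet in finitely many points, called \emph{crossings}, at each of which exactly two edges cross properly. We may assume that all arcs are piecewise smooth. We write $\crs_\phi(e)$ for the number of crossings on an edge $e$, and call $\phi$ a \emph{$k$-drawing} if $\crs_\phi(e)\leq k$ for every~$e$. The \emph{planarisation} of $\phi$ is obtained by making each crossing a node, and its edges are called \emph{segments}.

A drawing is \emph{simple} if any two edges have at most one common point, counting their ends. (In~\cite{GHMTZ} this word has a weaker meaning.) A \emph{straight-line} drawing has its vertices in general position in the plane and line segments as edges. It is \emph{convex} if its vertices lie on a circle. Each of the three classes $\D$ is closed under deleting vertices, and contains a drawing of the disjoint union of any two of its members with no additional crossings.

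Given a simple drawing, an edge $e$ and a vertex $v$, let $a_e(v)$ be the number of edges incident with $v$ which cross~$e$. To \emph{clone} $v$ is to add a new vertex $v'$ adjacent to $v$ and to all neighbours of~$v$.

\begin{lemma}\label{lem:clone}
Let $\phi\in\D$ be a drawing of a graph with a vertex $v$. The graph obtained by cloning $v$ has a drawing in $\D$ in which $vv'$ is uncrossed, each old edge $e$ not incident with $v$ has $\crs_\phi(e)+a_e(v)$ crossings, and for each old neighbour $y$ of $v$ the edges $vy$ and $v'y$ each have at most $\crs_\phi(vy)+\deg(v)$ crossings.
\end{lemma}

\begin{proof}
For straight-line or convex drawings, place $v'$ generically and very close to $v$, on the circle in the convex case. For simple drawings, we may assume that the edges at $v$ are radii of a small disc, and we place $v'$ generically in this disc. Draw $vv'$ straight. Draw $v'y$ straight to the boundary of the disc, arriving next to $vy$ without crossing it, and continue alongside $vy$. Inside the disc $v'y$ crosses each edge at $v$ at most once, and outside it crosses exactly the edges which cross $vy$. None of the latter is incident with $v$ or $y$, so the drawing is simple.
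\end{proof}

\subsection{Known results for planar and $k$-planar graphs}

\begin{lemma}\label{lem:degenerate}
Let $k\geq1$. The vertices of a $k$-planar graph can be ordered so that each has at most $12\sqrt{k}$ later neighbours. Moreover, $2\sqrt{k}\leq\omega^\D_k\leq\omega_k\leq12\sqrt{k}+1$.
\end{lemma}

\begin{proof}
By the Crossing Lemma (see~\cite{AZ}), a drawing with $n$ vertices and $m\geq4n$ edges has at least $m^3/(64n^2)$ crossings. A $k$-drawing has at most $km/2$ crossings, so $m\leq6\sqrt{k}\,n$ in all cases. Applying this to subgraphs gives the ordering and the upper bound on $\omega_k$. The lower bound comes from convex drawings.
\end{proof}

We use two separator theorems. The first is Lemma~2 of~\cite{LT}, in the form given by its proof.

\begin{theorem}[Lipton and Tarjan~\cite{LT}]\label{thm:LT}
Let $\Gamma$ be a planar graph with a rooted spanning tree $T$ and non-negative node weights of sum $1$. There are two paths of $T$ starting at the root such that the nodes on neither path can be split into two sets, each of weight at most $2/3$, with no edge between them.
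\end{theorem}

The second is obtained by taking the boundary nodes of an $r$-division.

\begin{theorem}[Frederickson~\cite{Fred}]\label{thm:Fred}
For every planar graph $\Gamma$ with $\nu$ nodes and every $r\geq1$, there is a set $S$ of $O(\nu/\sqrt{r})$ nodes such that each component of $\Gamma-S$ has at most $r$ nodes and $O(\sqrt{r})$ neighbours in~$S$.
\end{theorem}

\section{Constructing large $k$-planar cliques}\label{sec:construct}

A \emph{fractional drawing} of $K_m$ is a drawing of a loopless multigraph on $m$ vertices with positive edge weights, such that the weights of the edges between any two vertices sum to~$1$. The \emph{load} of an edge is the sum, over its crossings, of the weight of the other edge at the crossing.

\begin{lemma}\label{lem:blowup}
The limit $\lambda$ exists. If $K_m$ has a fractional drawing in which every load is at most $L$, then $\lambda m^2\leq L+2m$.
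\end{lemma}

\begin{proof}
Replace each vertex by $t$ generic points in a small disc around it. For each pair of vertices, distribute the $t^2$ edges between their copies among the arcs joining them, so that an arc of weight $w$ receives at most $\lceil wt^2\rceil$ edges. Outside the discs, draw these edges parallel to their arcs. Inside the discs, use straight lines, both for these edges and for the edges between copies of one vertex.

Each disc meets at most $mt^2$ edges, so every edge has at most $(L+2m)t^2+O(1)$ crossings as $t\to\infty$. Since $\lcr(K_n)$ is monotone, $\limsup\lcr(K_n)/n^2\leq(L+2m)/m^2$. Taking $L=\lcr(K_m)$ and letting $m$ grow shows that the upper and lower limits agree.
\end{proof}

In the next construction the vertices lie on two circles. Long edges are sent through the two polar discs, where they avoid most of the short edges.

\begin{lemma}\label{lem:construction}
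For all large $m$, the graph $K_{4m}$ has a simple drawing with at most $1.58m^2$ crossings on each edge. Hence $\lambda\leq0.09875$.
\end{lemma}

\begin{proof}
Divide the sphere into the flat annulus $(\mathbb{R}/\mathbb{Z})\times[0,1]$ and two discs $D_P$ and $D_Q$. Place a set $P$ of $3m$ equally spaced vertices on the boundary of $D_P$ and a set $Q$ of $m$ equally spaced vertices on the boundary of $D_Q$, with all first coordinates distinct. The \emph{span} of an edge is the distance in $\mathbb{R}/\mathbb{Z}$ between the first coordinates of its ends. Let $y:=0.275$ and $z:=0.413$. There are five types of edge.
\begin{enumerate}[label=(\alph*)]
\item An edge within $P$ of span more than $y$ is a chord of $D_P$.
\item An edge within $P$ of span at most $y$ lies in the annulus, very close to the shorter boundary arc between its ends. Two such edges cross once if their ends alternate, and not at all otherwise.
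\item An edge within $Q$ is a chord of $D_Q$.
\item An edge between $P$ and $Q$ of span at most $z$ is a shortest path in the annulus.
\item An edge $pq$ of span more than $z$, with $p\in P$ and $q\in Q$, follows a chord of $D_Q$ from $q$ to the boundary point with the same first coordinate as $p$, and then runs straight across the annulus to $p$. The edges of this type at $p$ are spread slightly so that they meet only in~$p$.
\end{enumerate}
After a perturbation which removes triple points, this is a simple drawing. In particular, edges of types (d) and (e) with a common end $q\in Q$ do not cross, because the second traverses the annulus at distance more than $z$ from~$q$.

Crossings on a given edge correspond to grid points in a region bounded by $O(1)$ line segments, so we may count them by integration with error $O(m)$. In units of $m^2$, the spans of the edges within $P$, within $Q$, and between $P$ and $Q$ have densities $9$, $1$ and $6$ on $[0,1/2]$. Now rotate an edge of span $s$ uniformly at random. As a chord, it crosses a fixed chord with probability at most $2s$. In the annulus, it passes a fixed first coordinate with probability $s$. Two edges of type (d) with signed spans $s$ and $s'$ cross with probability $\abs{s-s'}$.

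It follows that each edge of type (d) or (e) crosses $9\int_0^y s\,ds=\frac92y^2$ edges of type (b), and that the five types have at most the following numbers of crossings:
\begin{align*}
\text{(a)}\quad& 9\int_y^{1/2}2s\,ds=\tfrac94-9y^2<1.57,\\
\text{(b)}\quad& 9\int_0^{y}2s\,ds+3y=9y^2+3y<1.51,\\
\text{(c)}\quad& \int_0^{1/2}2s\,ds+6\int_z^{1/2}2s\,ds=\tfrac74-6z^2<0.73,\\
\text{(d)}\quad& \tfrac92y^2+3\int_{-z}^{z}\abs{z-s}\,ds+6\left(\tfrac12-z\right)z=\tfrac92y^2+3z<1.5794,\\
\text{(e)}\quad& \tfrac92y^2+6\int_0^z s\,ds+\left(\tfrac74-6z^2\right)=\tfrac92y^2+\tfrac74-3z^2<1.5787.\qedhere
\end{align*}
\end{proof}

\section{Separators in drawings}\label{sec:separate}

The following lemma, with Lemmas~\ref{lem:blowup} and~\ref{lem:construction}, proves Theorem~\ref{thm:lcr}.

\begin{lemma}\label{lem:lower}
If $K_n$ is $k$-planar, then $k\geq\frac{2}{27}n^2-O(n)$.
\end{lemma}

\begin{proof}
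Take the planarisation of a $k$-drawing, a vertex $v$ and a face $F_0$ incident with $v$. Any face $F$ is incident with a segment of some edge $ab$, where we may assume that at most $k/2$ crossings lie between this segment and $a$. We can travel from $F_0$ to $F$ by going around $v$, alongside $va$, around $a$ and alongside $ab$. This crosses at most $R:=3k/2+2n$ segments.

Let $\Gamma$ be the planar graph whose nodes are the faces, segments, crossings and vertices of the drawing, in which each segment is adjacent to its ends and to its incident faces. Take a breadth-first search tree of the subgraph on the faces and segments, rooted at $F_0$, and attach the other nodes as leaves. A path from the root contains at most $R+1$ segments and at most one crossing or vertex.

Apply Theorem~\ref{thm:LT} with weight $1/n$ on each vertex of $K_n$. The two resulting sets together contain at least $n-2$ vertices, and each contains at most $2n/3$. Thus at least $\frac{2n}{3}(\frac n3-2)$ edges of $K_n$ run between them. Each of these edges contains a segment or a crossing on one of the two paths, so
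\[
\frac{2n}{3}\left(\frac n3-2\right)\leq 2(R+1)+4=3k+4n+6.\qedhere
\]
\end{proof}

A \emph{network} for a drawing $\phi$ is a connected plane graph $B$ which avoids the vertices and crossings of $\phi$, and meets the edges of $\phi$ only in finitely many proper crossings, interior to edges of $B$. We call these points \emph{gates}.

\begin{lemma}\label{lem:network}
For every $\alpha>0$ there are $\delta>0$ and $K\geq1$ such that the following holds for all large $N$. Let $\phi$ be an $N^2$-drawing of an $N$-vertex graph $G$ with at most $\delta N^2$ non-edges. After at most $K$ vertices are deleted, $\phi$ has a network $B$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item there are at most $KN^2$ gates;
\item the boundary of each face of $B$ contains at most $\alpha N^2$ gates;
\item each face of $B$ contains at most $\alpha N$ vertices of~$G$.
\end{enumerate}
\end{lemma}

\begin{proof}
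Let $\delta$ be small compared with $\alpha$. The implied constants in this proof are absolute. Surround each vertex of $G$ with $N^2$ small concentric circles, called its \emph{rings}, and planarise. Subdivide so that the result has no loops or parallel edges and each ring has at least $N$ nodes, and add edges to obtain a triangulation $\Gamma$ with $O(N^4)$ nodes. We reserve the word \emph{vertex} for the vertices of $G$. Every other node lies on at most two edges of~$G$.

Apply Theorem~\ref{thm:Fred} with $r=\delta^2N^4$. Then $\abs{S}=O(N^2/\delta)$, and each component $C$ of $\Gamma-S$ has at most $\delta^2N^4$ nodes and a set $\partial C$ of $O(\delta N^2)$ neighbours.

A connected subgraph with at least two vertices meets every ring of each of its vertices. Hence each component of $\Gamma[S]$ contains $O(1/\delta)$ vertices. Similarly, if $C\cup\partial C$ contains at least two vertices, then each of them has at least $N^2/2$ rings which avoid $\partial C$ and so lie in $C$. Thus $C\cup\partial C$ contains at most $2\delta^2N$ vertices.

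We need a standard property of triangulations.
\begin{enumerate}[label=($\dagger$)]
\item If $X$ is a connected set of nodes and $J$ is a component of $\Gamma-X$, then the neighbours of $X$ in $J$ induce a connected subgraph.
\end{enumerate}
Indeed, the edges leaving $J$ form a cycle in the dual, and consecutive edges of this cycle lie in a common triangle. By ($\dagger$), the components of $\Gamma[S]$ and of $\Gamma-S$, joined when they are adjacent, form a tree. So one of them, say $X$, has the property that every component of $\Gamma-X$ contains at most $N/2$ vertices.

Suppose that $X$ is a component of $\Gamma-S$. Then at least $N^2/5$ pairs of vertices outside $X\cup\partial X$ lie in different components of $\Gamma-X$. An edge of $G$ joining such a pair passes through a node of $\partial X$ which is not a vertex. Hence $N^2/5-\delta N^2=O(\delta N^2)$, a contradiction.

So $X$ is a component of $\Gamma[S]$. Let $B:=\Gamma[X]$, and consider a face $F$ of $B$ which is not a triangle of $\Gamma$. Since $B$ is a connected induced subgraph of a triangulation, $F$ contains exactly one component $J$ of $\Gamma-X$, and every node on the boundary of $F$ has a neighbour in $J$. By ($\dagger$), these neighbours lie in a single component of $\Gamma-S$. Thus the boundary of $F$ has $O(\delta N^2)$ nodes, and so $O(\delta N^2)$ edges.

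Say that $F$ contains $a\leq N/2$ vertices. At least $N/3$ vertices lie outside the closure of $F$, and each edge of $G$ from $F$ to one of them passes through a boundary node which is not a vertex. Hence $aN/3-\delta N^2=O(\delta N^2)$, and so $a=O(\delta N)$.

Finally, delete from $G$ the $O(1/\delta)$ vertices in $X$, and move $B$ slightly into general position. Each edge of $B$ now has $O(1)$ gates, and (i)--(iii) follow.
\end{proof}

\section{Inserting missing edges}\label{sec:insert}

We now show that almost complete graphs are essentially no easier to draw than complete graphs.

\begin{proposition}\label{prop:insert}
For every $\eps>0$ there is a $\delta>0$ such that, for all large $N$, every $k$-planar graph $G$ with $N$ vertices and at most $\delta N^2$ non-edges satisfies $k\geq(\lambda-\eps)N^2$.
\end{proposition}

\begin{proof}
We may assume that $k\leq N^2$. Fix a $k$-drawing $\phi$ and a small $\alpha>0$. We will construct a fractional drawing of a complete graph on $(1-O(\alpha))N$ vertices with all loads at most $k+O(\alpha N^2)$, where the implied constants are absolute. The result then follows from Lemma~\ref{lem:blowup}.

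Take $K$ and $B$ from Lemma~\ref{lem:network}, and delete the at most $K$ exceptional vertices. From now on, faces are faces of~$B$.

\smallskip
\emph{Stations.} The \emph{distance} between two points of $B$ is the least number of gates on a path in $B$ between them. Choose a maximal set of points of $B$, other than gates, at pairwise distance more than $\alpha N^2$, and call them \emph{stations}. If there are at least two stations, then each has its own $\lfloor\alpha N^2/2\rfloor$ nearby gates, so there are at most $L:=3K/\alpha$ stations. Face boundaries are connected, so by (ii) we can assign to each face a station within distance $O(\alpha N^2)$ of all its boundary points.

Set $\zeta:=\alpha^2/L$ and $\eta:=\zeta/10$, and choose $\rho>0$ with $\sqrt{\rho}\leq\alpha\eta/4$ and $\rho\leq\alpha\zeta^2/4$.

\smallskip
\emph{Bad pairs.} Let $b(T)$ be the number of edges with more than $T$ gates. Then $\sum_{T\geq1}b(T)\leq KN^2$. As the harmonic series diverges, there is a $T_0$, depending only on $K$ and $\rho$, such that $b(T)\leq\rho N^2/(2T)$ for some $T\in[T_0]$. Fix this $T$, and require that $\delta\leq\rho/(2T_0)$. A pair of vertices is \emph{bad} if it is a non-edge or an edge with more than $T$ gates, and all other edges are \emph{good}. There are at most $\rho N^2/T$ bad pairs. A vertex is \emph{typical} if it lies in at most $\sqrt{\rho}N$ bad pairs. At most $2\sqrt{\rho}N$ vertices are not typical.

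\smallskip
\emph{Heights.} By (iii), each typical vertex $u$ is incident with at least $N/2$ good edges which contain a gate. Order these edges by the number of crossings between $u$ and their first gate. Call the first $\lceil\eta N\rceil$ of them \emph{early at $u$}, and let $h(u)$ be this number of crossings for the last early edge.

A \emph{template} is a good edge $uv$ between typical vertices which contains a gate and is early at neither end. It has at most $k-h(u)-h(v)$ crossings between its first and last gates. In particular, the set $Y$ of typical vertices with $h(u)>k/2$ spans no template. So each pair in $Y$ is bad, lies in a single face, or is early at one of its ends. Therefore
\[
\binom{\abs{Y}}{2}\leq\rho N^2+\big(\alpha N+\lceil\eta N\rceil\big)\abs{Y},
\]
which gives $\abs{Y}=O(\alpha N)$.

Partition the typical vertices outside $Y$ into at most $L/\alpha$ \emph{classes}, according to the station of the face containing $u$ and the value of $\lfloor h(u)/(\alpha N^2)\rfloor$. Let $W$ be the union of the classes with at least $\zeta N$ vertices. Then $\abs{W}=(1-O(\alpha))N$.

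\smallskip
\emph{Routes.} We join each pair in $W$ by \emph{routes} of total weight $1$. A route consists of at most three \emph{pieces}, which are subarcs of good edges, and at most two \emph{connectors}, which follow $B$ from one gate to another. A good edge is its own route, with weight~$1$. Now let $u,v\in W$ be a bad pair, lying in classes $U$ and~$U'$.

Suppose first that $U$ and $U'$ have the same station. A route follows an early edge at $u$ to its first gate, takes a connector to the first gate of an early edge at $v$, and follows that edge back to $v$. Its pieces cross $\phi$ at most $h(u)+h(v)\leq k$ times.

Suppose instead that the stations differ. Then every edge between $U$ and $U'$ contains a gate, so the number of templates between them is at least
\[
\abs{U}\abs{U'}-\rho N^2-\lceil\eta N\rceil(\abs{U}+\abs{U'})\geq\tfrac12\abs{U}\abs{U'}\geq\tfrac12\zeta^2N^2.
\]
A route follows an early edge at $u$ to its first gate, and takes a connector to the first gate of a template $u'v'$ with $u'\in U$ and $v'\in U'$. It follows the template to its last gate, takes a connector to the first gate of an early edge at $v$, and follows that edge back to $v$. Its pieces cross $\phi$ at most
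\[
h(u)+\big(k-h(u')-h(v')\big)+h(v)\leq k+2\alpha N^2
\]
times.

In both cases, every choice of early edges and (where needed) template gives one route, and all routes for the pair receive equal weight. The two gates of a connector lie on the boundaries of faces with the same station, so they are at distance $O(\alpha N^2)$. The connectors have total weight at most $2\rho N^2/T$, and the pieces on any one edge have total weight at most
\begin{equation}\label{eq:congestion}
1+\frac{2\sqrt{\rho}N}{\eta N}+\frac{\rho N^2}{\zeta^2N^2/2}\leq1+\alpha.
\end{equation}

\smallskip
\emph{Drawing the routes.} Let $\Omega$ be a thin neighbourhood of $B$, which meets $\phi$ in disjoint short arcs, one through each gate. Draw each connector in $\Omega$, with its ends on the short arcs of its gates and with all ends distinct, so that it crosses $\phi$ as few times as possible. Subject to this, minimise the number of crossings between connectors.

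Each connector crosses $\phi$ at most $O(\alpha N^2)$ times. It crosses each short arc at most once, since otherwise it could be shortened along that arc. Moreover, two connectors cross at most once. Indeed, by minimality their subarcs between two common points would cross $\phi$ equally often, and exchanging these subarcs would reduce the number of crossings between connectors.

Now draw the pieces on each edge as parallel arcs very close to that edge, join them to their connectors, and remove any loops from the resulting curves. This gives a fractional drawing of the complete graph on~$W$.

Consider one route. It crosses $\phi$ at most $k+O(\alpha N^2)$ times and has at most four junctions between pieces and connectors. By~\eqref{eq:congestion}, the pieces of other routes contribute at most $(1+\alpha)(k+O(\alpha N^2))$ to its load. Its own pieces meet at most $3T$ short arcs, so any one connector crosses the route $O(T)$ times. The connectors therefore contribute $O(T)\cdot2\rho N^2/T=O(\alpha N^2)$. Hence the load is at most $k+O(\alpha N^2)$, as required.
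\end{proof}

\section{Maximising cliques in $k$-planar graphs}\label{sec:main}

In this section $N:=\lceil12\sqrt{k}\rceil+1\leq14\sqrt{k}$. We write $\omega$ for $\omega_k$ in the first subsection and for $\omega^\D_k$ in the second. The lower bounds in Theorems~\ref{thm:general} and~\ref{thm:simple} are given by $\lfloor n/\omega\rfloor\geq n/(2\omega)$ disjoint copies of $K_\omega$, together with isolated vertices. The statements about all cliques follow by summing over $t$. So it remains to prove the upper bounds for cliques of size~$t$.

\subsection{Maximising cliques in arbitrary drawings}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:degenerate}, a $k$-planar graph has at most $2^Nn$ non-empty cliques, so we may assume that $k$ is large in terms of $\eps$. Choose $\theta\in(0,1)$ such that
\[
\exp\int_0^1\log(1+\theta/z)\,dz\leq1+\eps/2,
\]
and let $m:=\lfloor(1+\theta)\omega\rfloor$. We have $k=(\lambda+o(1))\omega^2$ with $\lambda>0$. So by Proposition~\ref{prop:insert} there is a $\delta=\delta(\theta)>0$ such that every set $X$ of more than $m$ vertices in a $k$-planar graph spans more than $\delta\abs{X}^2$ non-edges.

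Let $H$ be a $k$-planar graph with at most $N\leq7\omega$ vertices, and let $Q$ be a clique of $H$. Start with $X=V(H)$ and $F=\varnothing$. While $\abs{X}>m$, let $v$ be a vertex with the most non-neighbours in $X$ among the vertices of $X$, breaking ties by a fixed order. If $v\notin Q$, remove $v$ from $X$. If $v\in Q$, add $v$ to $F$, and remove $v$ and its non-neighbours from~$X$.

Each step of the second kind multiplies $\abs{X}$ by at most $1-2\delta$. So at the end $\abs{F}\leq q$, where $q$ depends only on $\delta$. The final set $X$ is determined by $F$, and $F\subseteq Q\subseteq F\cup X$. For $i\in[t-1]$ we have
\[
\binom{m}{i-1}\Big/\binom mi=\frac{i}{m-i+1}\leq\frac{t}{\theta\omega}.
\]
Hence the number of cliques of size $t-1$ in $H$ is at most
\[
\sum_{j=0}^{\min(q,t-1)}N^j\binom{m}{t-1-j}\leq(q+1)\left(\frac{7t}{\theta}\right)^q\binom{m}{t-1}.
\]

Next,
\[
\binom{m}{t-1}\Big/\binom{\omega}{t-1}\leq\prod_{i=0}^{t-2}\left(1+\frac{\theta\omega}{\omega-i}\right)\leq(1+\eps/2)^{t-1}.
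\]
For the last inequality, note that the factors increase with $i$, and that their geometric mean over $0\leq i<\omega$ is at most $1+\eps/2$ by the choice of $\theta$. Finally, $\binom{\omega}{t-1}\leq\frac{t^2}{\omega}\binom\omega t$. Thus $H$ has at most $C(1+\eps)^t\binom\omega t/\omega$ cliques of size $t-1$, where $C$ depends only on~$\eps$.

Now order the vertices of an $n$-vertex $k$-planar graph as in Lemma~\ref{lem:degenerate}, and apply this bound to the later neighbours of each vertex.
\end{proof}

\subsection{Maximising cliques in simple drawings}

We first bound the effect of a few additional crossings on the largest complete graph.

\begin{lemma}\label{lem:slack}
There is an absolute constant $c$ such that if $d\geq0$, $m\leq2N$ and $K_m$ has a $(k+d)$-drawing $\phi\in\D$, then $m\leq\omega+c(d/N+\log N)$.
\end{lemma}

\begin{proof}
Let $q:=(2d+32N\log N)/k$. Since $N^2=O(k)$, it suffices to show that $m\leq\omega+4qN$, and we may assume that $q<1$. Let $X$ contain each vertex independently with probability~$q$.

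Consider an edge $e$ with more than $k$ crossings. We have $a_e(v)\leq2N$ for all $v$, and $\sum_va_e(v)\geq2k$. So $\sum_{v\in X}a_e(v)/(2N)$ is a sum of independent variables in $[0,1]$ with mean at least $qk/N\geq32\log N$. By Chernoff's bound, $\sum_{v\in X}a_e(v)\geq qk$ with probability at least $1-N^{-4}$. In that case, deleting $X$ removes at least $qk/2\geq d$ crossings from~$e$.

There are fewer than $2N^2$ edges, and $\abs{X}\leq2qm$ with probability at least $1/2$. So for some $X$ of size at most $4qN$, deleting $X$ leaves a $k$-drawing.
\end{proof}

For a graph $H$ and $x>0$, define
\[
Z_x(H):=\sum_{Q\text{ a clique}}x^{\abs{Q}}\qquad\text{and}\qquad Y(H):=\sum_{Q\text{ a maximal clique}}4^{\abs{Q}}.
\]

\begin{proposition}\label{prop:symm}
There is an absolute constant $C$ such that if $G$ has at most $N$ vertices and a $k$-drawing $\phi\in\D$, then $Z_x(G)\leq N^C(1+x)^\omega$ for all $x\in(0,3]$, and $Y(G)\leq N^C4^\omega$.
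\end{proposition}

\begin{proof}
Let $F:=Z_x$, or let $F:=Y$ and $x:=3$. In both cases $F(H)\leq e^{x\abs{V(H)}}$ for every $H$, and $F(K_m)=(1+x)^m$. If $x<200/N$, then $F(G)\leq e^{200}$, so assume that $x\geq200/N$. Set $\beta:=x/100$ and $M:=\max(400,200c)$, with $c$ from Lemma~\ref{lem:slack}.

For any drawing $\psi\in\D$ of a graph $H$ with $m$ vertices, with no restriction on its crossings, define
\[
w(e):=\exp\left(\frac{\beta(\crs_\psi(e)-k)}{2N}\right)\quad\text{and}\quad P(\psi):=1+\frac m\beta+e^{\beta(m-N)}+\sum_{e\in E(H)}w(e).
\]
The ratio $F(H)/P(\psi)^M$ is at least $2^{-M}$ for the empty drawing. If $m\geq2N$, it is at most
\[
e^{xm-M\beta m/2}\leq e^{-Mxm/400}\leq e^{-M}.
\]
It takes only finitely many values for $m<2N$. So we may choose $H$ and $\psi$ to maximise this ratio, and then $m<2N$. We will show that $H$ is complete.

\smallskip
\emph{Changes in $P$.} Deleting a vertex $v$ decreases $P$ by
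\[
\Delta_v=\frac1\beta+e^{\beta(m-N)}(1-e^{-\beta})+\sum_{e\not\ni v}w(e)\big(1-e^{-\beta a_e(v)/(2N)}\big)+\sum_{e\ni v}w(e).
\]
We claim that cloning $v$ as in Lemma~\ref{lem:clone} increases $P$ by at most $(1+3\beta)\Delta_v$. We compare the four terms in turn.
\begin{itemize}
\item The term $m/\beta$ and the uncrossed edge $vv'$ together add at most $(1+\beta)/\beta$.
\item The increase in $e^{\beta(m-N)}$ is $e^\beta$ times the corresponding decrease.
\item For $e\not\ni v$, the increase in $w(e)$ is at most $e^\beta$ times the corresponding decrease, since $a_e(v)\leq2N$.
\item An edge $e\ni v$ is replaced by two edges of weight at most $e^\beta w(e)$, which adds at most $(2e^\beta-1)w(e)$.
\end{itemize}
Since $\beta\leq0.03$, all these factors are at most $1+3\beta$, proving the claim. Deleting another vertex $u$ does not increase any term of $\Delta_v$. So deleting $u$ and then cloning $v$ increases $P$ by at most $(1+3\beta)\Delta_v-\Delta_u$.

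Write $p_v:=\Delta_v/P(\psi)$. Let $H-v$ and $H^{v}$ be the graphs obtained by deleting and by cloning $v$, and let $H^{uv}$ be obtained by deleting $u$ and cloning $v$. The maximality of $\psi$ gives
\begin{align}
\frac{F(H-v)}{F(H)}&\leq(1-p_v)^M\leq e^{-Mp_v},\label{eq:first}\\
\frac{F(H-v)\,F(H^{v})}{F(H)^2}&\leq\big((1-p_v)(1+(1+3\beta)p_v)\big)^M\leq e^{3\beta Mp_v},\label{eq:single}\\
\frac{F(H^{uv})\,F(H^{vu})}{F(H)^2}&\leq\big(1+\tfrac32\beta(p_u+p_v)\big)^{2M}\leq e^{3\beta M(p_u+p_v)},\label{eq:pair}
\end{align}
where~\eqref{eq:pair} uses the inequality of arithmetic and geometric means. Below we use that $-\log(1-z)\leq2z$ and $e^z\leq1+2z$ for $z\in[0,3/4]$.

\smallskip
\emph{The case $F=Z_x$.} Let $s:=x/(1+x)\leq3/4$, so that $x-s=xs$. For a vertex $v$, let $H_v$ be the subgraph induced by $v$ and its neighbours, and let $r_v:=Z_x(H_v)/Z_x(H)\in(0,1]$. Deleting $v$ multiplies $F$ by $1-sr_v$, and cloning $v$ multiplies it by $1+xr_v$. By~\eqref{eq:first} we have $Mp_v\leq2sr_v$, so~\eqref{eq:single} gives
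\[
1+xs\,r_v(1-r_v)=(1-sr_v)(1+xr_v)\leq e^{6\beta sr_v}\leq1+0.12\,xs\,r_v.
\]
Hence $r_v\geq3/4$ for every $v$.

Suppose that $u$ and $v$ form a non-edge. Then $F(H^{uv})/F(H)=1-sr_u+xr_v$, so the left side of~\eqref{eq:pair} equals
\[
1+xs\big(r_u+r_v-(r_u-r_v)^2\big)+(xs)^2r_ur_v\geq1+xs.
\]
The right side is at most $e^{12\beta s}\leq1+0.24\,xs$, a contradiction.

\smallskip
\emph{The case $F=Y$.} Let $r_v>0$ be the proportion of $Y(H)$ contributed by the maximal cliques containing $v$. Cloning $v$ multiplies $F$ by $1+3r_v$. Deleting $v$ multiplies it by at least $1-r_v$, since maximal cliques which avoid $v$ stay maximal. If $H$ has a non-edge, then one of its ends $v$ has $r_v\leq1/2$. Now~\eqref{eq:first} gives $Mp_v\leq2r_v$, and~\eqref{eq:single} gives
\[
1+r_v/2\leq(1-r_v)(1+3r_v)\leq e^{6\beta r_v}\leq1+0.36\,r_v,
\]
again a contradiction.

\smallskip
Thus $H=K_m$. Let $d\geq0$ be least such that $\psi$ is a $(k+d)$-drawing. By the choice of $M$,
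\[
P(\psi)^M\geq e^{M\beta d/(2N)}\geq(1+x)^{cd/N}.
\]
On the other hand, $P(\phi)\leq2N^2$, because $N/\beta\leq N^2/2$ and every edge of $\phi$ has weight at most $1$. By maximality and Lemma~\ref{lem:slack},
\[
F(G)\leq P(\phi)^M\,\frac{(1+x)^m}{P(\psi)^M}\leq(2N^2)^M(1+x)^{\omega+c\log N}\leq N^C(1+x)^\omega.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By Lemma~\ref{lem:degenerate}, an $n$-vertex graph with a $k$-drawing in $\D$ has $n$ induced subgraphs, each with at most $N$ vertices, such that every non-empty clique lies in one of them. Let $G$ be one of these subgraphs.

If $t\leq3\omega/4$, let $x:=t/(\omega-t)\leq3$. Then $\binom\omega tx^t$ is the largest of the $\omega+1$ terms in the expansion of $(1+x)^\omega$. By Proposition~\ref{prop:symm}, the number of cliques of size $t$ in $G$ is at most
\[
x^{-t}Z_x(G)\leq N^C(\omega+1)\binom\omega t.
\]
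If $t>3\omega/4$, then $\binom{j-1}{t}\leq\frac14\binom jt$ for all $j\in[\omega]$. As $G$ has no clique of size more than $\omega$, the number of cliques of size $t$ in $G$ is at most
\[
\sum_{Q\text{ a maximal clique}}\binom{\abs{Q}}{t}\leq4^{-\omega}\,Y(G)\binom\omega t\leq N^C\binom\omega t.
\]
Since $\omega\leq N\leq14\sqrt{k}$, the theorem follows.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:general} reduces the exponential growth rate of the number of cliques to a single constant. We do not expect either bound in Theorem~\ref{thm:lcr} to be sharp.

\begin{question}
What is the value of $\lambda$? Is the corresponding constant for simple drawings the same?
\end{question}

The polynomial factor in Theorem~\ref{thm:simple} comes from treating the crossing constraints on all edges separately, and we have no example which requires it.

\begin{question}
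Is $f(n,k)=O(2^{\omega_k}n/\omega_k)$, at least for simple drawings?
\end{question}

For fixed $t$ our theorems give only the order of magnitude of $f_t(n,k)$, so they do not decide the suggestion in~\cite{GHMTZ} about triangles. Disjoint copies of $K_{\omega_k}$ have $(1/(6\lambda)+o(1))kn$ triangles when $n$ is large compared with $k$. For comparison, draw the strong product of $K_m$ and a long path on a cylinder, with each copy of $K_m$ on a circle. Draw the edges between consecutive circles as in type (d) of Lemma~\ref{lem:construction}, and the other edges as in type (b), each on a random side of its circle. The same integrals give at most $(5/8+o(1))m^2$ crossings per edge, and there are $(7/6+o(1))m^2n$ triangles. Hence $f_3(n,k)\geq(28/15-o(1))kn$. So disjoint cliques can be asymptotically optimal for triangles only if $\lambda\leq5/56\approx0.0893$.

\end{document}
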